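\documentclass[reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\Next}{\textsf{Next}}
\newcommand{\IsLeader}{\textsf{IsLeader}}

\title{A simple successor rule for middle levels Gray codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{middle levels Gray code} runs cyclically through all bitstrings of length $2n+1$ with $n$ or $n+1$ ones, flipping one bit at a time.
M\"utze and Nummenpalo showed that the $\ell$ bitstrings following any given one in such a code can be computed in time $\cO(n\ell(1+\frac{n}{\ell}))$ and space $\cO(n)$.
We give a short, self-contained proof of this theorem, including the existence of the code.
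Our algorithm is a successor rule with two cases: it applies either a fixed bracket matching step, or the same step with two coordinates exchanged.
The proof also yields the optimal running time $\cO(n+\ell)$.
\end{abstract}

\maketitle

\section{Introduction}

A Gray code lists the members of a combinatorial class so that each arises from its predecessor by a small change; see the survey~\cite{Sav}.
Such a listing is especially convenient if it has a \emph{successor rule}, a quickly computable function that finds the next object from the current one alone.

The \emph{weight} of a bitstring is its number of ones.
For $n\geq 1$, a \emph{middle levels Gray code} is a cyclic ordering of the bitstrings of length $2n+1$ and weight $n$ or $n+1$ in which neighbors differ in a single bit.
That such an ordering always exists was conjectured by Havel~\cite{Hav} and by Buck and Wiedemann~\cite{BW}, and proved by M\"utze~\cite{M16}.
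M\"utze and Nummenpalo then made the construction efficient.

\begin{theorem}[\cite{MN18}]
\label{thm:MN}
There are middle levels Gray codes, one for each $n\geq 1$, and an algorithm that takes any bitstring of length $2n+1$ and weight $n$ or $n+1$ and computes the next $\ell$ bitstrings of the code in time $\cO(n\ell(1+\frac{n}{\ell}))$ and space $\cO(n)$.
\end{theorem}

The existence proof has since been shortened by Gregor, M\"utze and Nummenpalo~\cite{GMN}, and again in M\"utze's `book proof'~\cite{M24}.
Both arguments cover the bitstrings by cycles indexed by plane trees, and join these cycles along an unspecified spanning tree of an auxiliary graph.
An algorithm has two further tasks.
It must recognize the edges of one particular spanning tree locally, and it must know in which direction to continue, as the joins reverse parts of the cycles.
The algorithm in~\cite{MN20} achieves this in time $\cO(n+\ell)$.
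It uses recursively defined flip sequences, a selection function on trees and a separate initialization routine, and its correctness rests on~\cite{GMN}.
Merino, Mi\v{c}ka and M\"utze~\cite{MMM}, who solved a symmetric variant of the problem, posed the challenge of finding an algorithm that is both simple and efficient, even for the original problem.

\subsection{Our results}

We define an explicit mapping $g$ in~\eqref{eq:g} below and prove the following.

\begin{theorem}
\label{thm:main}
For every $n\geq 1$, the mapping $g$ is the successor rule of a middle levels Gray code.
It can be evaluated in worst-case time $\cO(n)$.
Starting from any bitstring of the code, $\ell$ consecutive steps can be performed in place in time $\cO(n+\ell)$.
Both algorithms use space $\cO(n)$.
\end{theorem}

As usual, integers of size $\cO(n)$ take unit space and operations on them take unit time.
Even if every bitstring is written out in full, the total time is $\cO(n\ell)$, so Theorem~\ref{thm:main} implies Theorem~\ref{thm:MN}.
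The bounds match those of~\cite{MN20}.
Our contribution is the simpler algorithm and proof, which come from one observation for each of the two tasks above.

\begin{itemize}
\item \emph{A join is an exchange of two coordinates.}
It is carried out by conjugating the basic step with one fixed transposition on a set of ten bitstrings.
Hence the basic step is only ever applied forwards, and the rule needs no state variable and no initialization.
\item \emph{One substitution selects all joins.}
We take the least rotation of a Dyck word and replace its first $110$ by $101$.
The result is lexicographically smaller.
This one inequality shows that the selected joins form a spanning tree, so we need no separate connectivity argument and no analysis of the shapes of plane trees.
\end{itemize}

\begin{remark}
The basic step $f$ and its description by triples are taken from~\cite{M24}, where the notation is attributed to Merino.
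The cycles of $f$ are formed by two of the lexical matchings of Kierstead and Trotter~\cite{KT}.
The substitution $110u0v\mapsto 101u0v$ is the `pull' of~\cite{GMN,MN20,M24}.
Our joins change the same edges as the 6-cycles in those papers, and their smallest instance is a base case in~\cite{MN18}.
Joining cycles through lexicographically extreme representatives is a standard method for de Bruijn sequences and universal cycles~\cite{GSWW,SW}, and it is the model for our selection rule.
\end{remark}

\begin{remark}
The only result we use without proof is Booth's linear-time algorithm for the least cyclic shift of a string~\cite{Boo}, which is also used in~\cite{MN20}.
It is not needed for Theorem~\ref{thm:MN}.
\end{remark}

\subsection{Outline of this paper}

Section~\ref{sec:algo} defines the rule.
Section~\ref{sec:correct} shows that it produces a middle levels Gray code, and Section~\ref{sec:time} establishes the time and space bounds.

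\section{The algorithm}
\label{sec:algo}

Let $G_n$ be the graph on the bitstrings $z=z_0z_1\cdots z_{2n}$ of weight $n$ or $n+1$ in which two bitstrings are adjacent if they differ in one bit.
We have to traverse a Hamilton cycle of $G_n$.

\subsection{Basic definitions}
\leavevmode

\textit{Dyck words.}
We read 1 as an opening and 0 as a closing bracket, and call two positions \emph{partners} if their brackets match.
A \emph{Dyck word} is a bitstring in which every position has a partner.
We write $D$ for the set of Dyck words, including the empty one, and $D_n$ for those of length $2n$.
The positions of $x\in D_n$ are numbered $1,\ldots,2n$, so they keep their numbers in the vertex $0x$ of $G_n$.

\textit{Rotation and offsets.}
Every $x\in D_n$ has a unique form $x=1u0v$ with $u,v\in D$, and its \emph{rotation} is $r(x):=u1v0$.
The \emph{offset sequence} of $x$ is $c(x)=(c_1,\ldots,c_{2n})$, where $c_i:=(j-i)\bmod 2n$ and $j$ is the partner of $i$.
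It determines $x$, because $x_i=1$ if and only if $i+c_i\leq 2n$.
The pairs of partners in $r(x)$ arise from those in $x$ by subtracting 1 from all positions modulo $2n$.
Therefore
\begin{equation}
\label{eq:shift}
  c(r(x))=(c_2,\ldots,c_{2n},c_1).
\end{equation}
In particular, $r^{2n}$ is the identity, so $r$ is a permutation of $D_n$.
We call its cycles \emph{orbits}.
We order $D_n$ by comparing offset sequences lexicographically, and the words `smaller' and `least' refer to this order.

\textit{The swap.}
For $n\geq 2$, let $t$ exchange the bits at positions 2 and 3 of a vertex or a Dyck word.
This is an automorphism of $G_n$.
A Dyck word that starts with $110$ has a unique form $110u0v$ with $u,v\in D$, and $t$ maps it to the Dyck word $101u0v$.

\textit{The hole.}
For a bit $b$, a word $x\in D_n$ and a residue $s$ modulo $2n+1$, let $\tr{b,x,s}$ be the vertex that reads $bx$ cyclically from position $s$.
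We call $s$ its \emph{hole}.
The following is a case of the classical cycle lemma.

\begin{lemma}
\label{lem:hole}
Every vertex of $G_n$ equals $\tr{b,x,s}$ for exactly one triple $(b,x,s)$.
\end{lemma}

\begin{proof}
Delete substrings $10$ from the vertex as long as possible.
As the numbers of zeros and ones differ by one, what remains has the form $0^kb1^k$.
Read cyclically from its middle bit, this is $b$ followed by a Dyck word, and reinserting the deleted pairs preserves that property.

The weight determines $b$.
If there were two holes, the cyclic string would be $bpbq$ with $pbq,qbp\in D$.
Each of $p$ and $q$ would be both a prefix and a suffix of a Dyck word, and so would have equally many zeros and ones.
This contradicts $pbq\in D$.
\end{proof}

\subsection{The basic step}

We define
\begin{equation}
\label{eq:f}
  f(\tr{1,x,s}):=\tr{0,x,s}, \qquad f(\tr{0,x,s}):=\tr{1,r(x),s+1}.
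\end{equation}
In the first case $f$ flips the bit in the hole.
In the second case, with $x=1u0v$, the string read from position $s$ changes from $0\,1u0v$ to $0\,1u1v$.
So $f(z)$ is always a neighbor of $z$.

\subsection{Leader computation}

Let $y$ be the least word of an orbit.
If $y$ contains the substring $110$, we write $y=p110q$ with $p$ as short as possible, and we call $r^{|p|}(y)$ the \emph{leader} of the orbit.
Otherwise the orbit has no leader.
By~\eqref{eq:shift}, the following function decides whether $x\in D_n$ is a leader.

\medskip
\noindent\textbf{Algorithm 1:} $\IsLeader(x)$
\begin{enumerate}
\item[L1] Find $k$ such that the cyclic left shift of $c(x)$ by $k$ places is lexicographically least, and recover $y=r^k(x)$ from this shift.
\item[L2] If $y$ does not contain $110$, return false. Otherwise write $y=p110q$ with $p$ shortest.
\item[L3] Return true if $c(x)$ equals its cyclic left shift by $k+|p|$ places, and false otherwise.
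\end{enumerate}

\subsection{The top-level algorithm}

We will see in Lemma~\ref{lem:descent} that every leader has the form $x=110u0v$ with $u,v\in D$.
Its \emph{block} $B(x)$ is the set of all vertices of $G_n$ of the form $0\,{*}{*}{*}\,u\,{*}\,v$, where each star stands for an arbitrary bit.
Our successor rule is
\begin{equation}
\label{eq:g}
  g(z):=\begin{cases}
    t(f(t(z))) & \text{if $z$ lies in the block of a leader},\\
    f(z) & \text{otherwise}.
  \end{cases}
\end{equation}
Since $t$ is a self-inverse automorphism, $g(z)$ is a neighbor of $z$ in both cases.
In pseudocode the rule reads as follows.

\medskip
\noindent\textbf{Algorithm 2:} $\Next(z)$
\begin{enumerate}
\item[N1] If $z=0\,{*}{*}{*}\,u\,{*}\,v$ with $u,v\in D$ and $\IsLeader(110u0v)$ is true, return $t(f(t(z)))$.
\item[N2] Otherwise return $f(z)$.
\end{enumerate}
\medskip

For $n\leq 2$ there are no leaders, and $g=f$.
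For $n=3$ the orbits, each listed from its least word, are $(101010,110100)$ and $(101100,111000,110010)$.
The only leader is $r^2(101100)=110010$, so the first case of~\eqref{eq:g} applies exactly to the vertices $0{*}{*}{*}{*}10$.

\section{Correctness of the algorithm}
\label{sec:correct}

We first use the leaders to arrange all Dyck words in one cycle, and then show that $g$ follows this cycle.

\subsection{The leaders join all orbits}

Number the orbits $O_1,\ldots,O_m$ in increasing order of their least words.

\begin{lemma}
\label{lem:descent}
If $x$ is the leader of $O_i$, then $x$ starts with $110$, and $t(x)\in O_j$ for some $j<i$.
\end{lemma}

\begin{proof}
Let $y=p110q$ be the least word of $O_i$, with $x=r^{|p|}(y)$, and put $y':=p101q$.
Both $y$ and $y'$ arise from the Dyck word $p1q$ by inserting $10$ next to the displayed 1.
Hence $y'\in D_n$, and every position of $p$ has the same partner in $y$ as in $y'$, which lies in $p$ or in $q$.

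It follows that $c(y)$ and $c(y')$ agree in their first $|p|$ entries.
The next entry is at least 3 in $c(y)$ and is 1 in $c(y')$.
So $y'$ is smaller than $y$, and thus $y'\in O_j$ for some $j<i$.

A rotation deletes the first bit, changes its partner to 1 and appends a 0.
If $p$ is nonempty, it therefore takes $y$ and $y'$ to a pair of the same form $p'110q'$ and $p'101q'$, with $|p'|=|p|-1$.
After $|p|$ rotations we obtain $x=110w$ and $r^{|p|}(y')=101w$ for some $w$.
Hence $t(x)=r^{|p|}(y')\in O_j$.
\end{proof}

The pairs $\{x,t(x)\}$, where $x$ is a leader, are disjoint, because $x$ starts with $110$ and $t(x)$ with $101$.
Let $\tau$ be the permutation of $D_n$ that exchanges the two words in each pair and fixes all other words.

\begin{lemma}
\label{lem:cyclic}
The permutation $r\circ\tau$ of $D_n$ has a single cycle.
\end{lemma}

\begin{proof}
The only word in $D_n$ without a substring $110$ is $(10)^n$, so at most one orbit has no leader.
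By Lemma~\ref{lem:descent}, $O_1$ has none.
Thus each $O_i$ with $i\geq 2$ has a leader $x_i$.
Let $\tau_i$ be the transposition of $x_i$ and $t(x_i)$.
Composing a permutation with a transposition of two elements from different cycles merges these two cycles.
As $x_i\in O_i$ and $t(x_i)\in O_1\cup\cdots\cup O_{i-1}$, induction on $i$ shows that the cycles of $r\circ\tau_2\circ\cdots\circ\tau_i$ have the underlying sets $O_1\cup\cdots\cup O_i$ and $O_{i+1},\ldots,O_m$.
The case $i=m$ is the claim.
\end{proof}

\subsection{The rule computes a Hamilton cycle}

For $x\in D_n$ we consider the sequences
\[
  P(x):=\big(f^i(0x)\big)_{0\leq i\leq 4n+1}
  \qquad\text{and}\qquad
  Q(x):=\big(g^i(0x)\big)_{0\leq i\leq 4n+1}.
\]

\begin{lemma}
\label{lem:paths}
The sequences $Q(x)$, $x\in D_n$, together contain every vertex of $G_n$ exactly once.
Moreover, $g^{4n+2}(0x)=0\,r(\tau(x))$ for all $x\in D_n$.
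\end{lemma}

\begin{proof}
By~\eqref{eq:f}, the sequence $P(x)$ consists of $\tr{0,r^s(x),s}$ and $\tr{1,r^{s+1}(x),s+1}$ for $s=0,\ldots,2n$.
Since $r$ is a permutation, Lemma~\ref{lem:hole} shows that the sequences $P(x)$ together contain every vertex exactly once.
Also, $f$ maps the last vertex of $P(x)$ to $0\,r^{2n+1}(x)=0\,r(x)$.

Let $x=110u0v$ be a leader, so $n\geq 2$, and let $x':=t(x)=101u0v$.
Split $P(x)=(A,R)$ after seven vertices and $P(x')=(A',R')$ after three vertices.
Both $R$ and $R'$ are nonempty, as $4n+2\geq 10$.
From~\eqref{eq:f} we obtain the following lists.
\begin{equation}
\label{eq:table}
\begin{array}{c@{\qquad\qquad}c}
A & A' \\[1mm]
\tr{0,110u0v,0}=0\,110\,u\,0\,v & \tr{0,101u0v,0}=0\,101\,u\,0\,v \\
\tr{1,10u1v0,1}=0\,110\,u\,1\,v & \tr{1,11u0v0,1}=0\,111\,u\,0\,v \\
\tr{0,10u1v0,1}=0\,010\,u\,1\,v & \tr{0,11u0v0,1}=0\,011\,u\,0\,v \\
\tr{1,1u1v00,2}=0\,011\,u\,1\,v & \\
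\tr{0,1u1v00,2}=0\,001\,u\,1\,v & \\
\tr{1,u1v010,3}=0\,101\,u\,1\,v & \\
\tr{0,u1v010,3}=0\,100\,u\,1\,v &
\end{array}
\end{equation}
In a vertex of $B(x)$, two or three of the four starred bits are ones, so $|B(x)|=6+4=10$.
Hence $A$ and $A'$ partition $B(x)$.
As $t$ permutes $B(x)$, the sequences $t(A)$ and $t(A')$ partition it as well.
Note that $t$ \emph{exchanges the first vertices of $A$ and $A'$ and fixes their last vertices}.

On $B(x)$ we have $g\circ t=t\circ f$, so $g$ leads from $0x'$ along $t(A)$ and from $0x$ along $t(A')$.
Let $z$ be the last vertex of $A$ or of $A'$.
Then $f(z)$ lies in $R$ or $R'$, hence outside $B(x)$, so the flipped bit is not a starred one.
Thus $t$ fixes $f(z)$ as well as $z$, and $g(z)=f(z)$.
The blocks of the other leaders lie in other sequences $P(\cdot)$, so $g=f$ on $R$ and $R'$.
Altogether,
\begin{equation}
\label{eq:Q}
  Q(x')=(t(A),R) \qquad\text{and}\qquad Q(x)=(t(A'),R').
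\end{equation}
These two sequences cover the vertices of $P(x)$ and $P(x')$ exactly once, and they are followed by $0\,r(x)$ and $0\,r(x')$, respectively.

Finally, if $x$ is fixed by $\tau$, then $P(x)$ meets no block.
So $Q(x)=P(x)$, and this sequence is followed by $0\,r(x)$.
\end{proof}

By Lemmas~\ref{lem:cyclic} and~\ref{lem:paths}, iterating $g$ runs through all sequences $Q(x)$, one after the other, and then returns to the start.
It visits every vertex exactly once and moves along an edge in each step.
This proves that $g$ is the successor rule of a middle levels Gray code.

\section{Running time and space requirements of the algorithm}
\label{sec:time}

\subsection{Running time}
\leavevmode

\textit{A single step.}
One scan with a stack finds all partners and all unmatched positions of a bitstring.
By the proof of Lemma~\ref{lem:hole}, the hole of a vertex is the middle one of its unmatched positions.
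A second scan, starting after the hole, finds the partners in the Dyck word, so $f$ takes time $\cO(n)$.
The string $z_4\cdots z_{2n}$ has the form $u\,{*}\,v$ with $u,v\in D$ if and only if it has exactly one unmatched position, which is then the starred one.
So one more scan tests the pattern in line~N1 and finds $u$ and $v$.
Booth's algorithm~\cite{Boo} finds a lexicographically least cyclic shift of a string over an ordered alphabet in linear time and space.
This gives $k$ in line~L1, and the rest of $\IsLeader$ consists of linear scans.
Hence $\Next$ runs in worst-case time $\cO(n)$.

\textit{Many steps.}
As in~\cite{MN20}, we spread the cost of a few slow steps over many fast ones.
Call a vertex \emph{slow} if its hole is in $\{0,1,2,3\}$, and \emph{fast} otherwise.
Each $P(x)$ has two vertices with any given hole, so it has at most eight slow vertices.
By~\eqref{eq:table} all vertices of a block are slow, so by~\eqref{eq:Q} each $Q(x)$ also has at most eight slow vertices among its $4n+2$.
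Consequently, $\ell$ consecutive vertices of the Hamilton cycle include only $\cO(1+\ell/n)$ slow ones.

Along with $z=\tr{b,x,s}$ we store $s$ and the array of partners in $x$, expressed as positions of $z$.
At a fast vertex we have $g(z)=f(z)$, and by~\eqref{eq:f} the step takes constant time:
\begin{itemize}
\item If $z_s=1$, set $z_s:=0$.
\item If $z_s=0$, let $j$ be the partner of $s+1$. Set $z_j:=1$, make $j$ and $s$ partners, and set $s:=s+1$, with positions taken modulo $2n+1$.
\end{itemize}
At a slow vertex we call $\Next$.
After each such call, and once at the start, we compute the stored data from scratch in time $\cO(n)$.
The total time is $\cO(\ell+n(1+\ell/n))=\cO(n+\ell)$.

If line~L1 simply compares all $2n$ shifts instead of using Booth's algorithm, then a slow step takes time $\cO(n^2)$.
The total is then $\cO(n^2+n\ell)$, which is still the bound of Theorem~\ref{thm:MN}.

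\subsection{Space requirements}

Both algorithms store a constant number of arrays of length $\cO(n)$, whose entries are bits or integers of size $\cO(n)$.
They therefore use space $\cO(n)$.
This completes the proof of Theorem~\ref{thm:main}, and with it that of Theorem~\ref{thm:MN}.

\end{document}
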